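\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}

\title{Invariants of a vector and a covector:\\ the classification of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

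\begin{document}
\maketitle

\begin{abstract}
For an arbitrary field $K$ of characteristic $p\ge0$, we characterize the finite groups $G\le\GL(V)$ such that $K[V\oplus V^*]^G$ is a complete intersection. They are the semidirect products of a $p$-group $U$ by a diagonalizable reflection group, where $K[V\oplus V^*]^U$ is Cohen--Macaulay. The condition on $U$ is equivalent to the freeness of an explicit module.

Over $\F_p$, and for algebra groups over any $\F_q$, we show that these groups $U$ are given by chordal bipartite graphs. We present their invariant rings, with one generator for each vertex and each edge, and one relation for each edge.
\end{abstract}

\section*{Introduction}

Let $G$ be a finite group of automorphisms of an $n$-dimensional vector space $V$ over a field $K$ of characteristic $p\ge0$. Bonnaf\'e and Kemper \cite[Theorem 2.4]{BK} computed the ring $K[V\oplus V^*]^G$ of invariants of a vector and a covector for the unitriangular group $U_n$ and the triangular group $B_n$ over $\F_q$, and found a complete intersection in both cases. They pointed out that such a group must be generated by reflections (by \cite{KW,Go}), and that this is not sufficient. Since then, further groups have been treated one at a time. Chen \cite{Ch} dealt with $\SL_2(\F_q)$ and $\GL_2(\F_q)$. Chen and Wehlau \cite{CW} proved the conjecture of \cite{BK} on $\GL_n(\F_q)$, where the ring is not a complete intersection if $n\ge2$. Ren \cite{Ren} obtained complete intersections for the groups of transvections with a common centre over $\F_p$.

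In this paper we treat all finite groups over all fields. A bipartite graph is \emph{chordal bipartite} if it has no induced cycle of length at least $6$. With the convention that $p$-groups are trivial if $p=0$, we prove:

{\em
\begin{enumerate}
\item $K[V\oplus V^*]^G$ is a complete intersection if and only if $G=U\rtimes T$, where $T$ is diagonalizable and generated by reflections, and $U$ is a $p$-group such that $K[V\oplus V^*]^U$ is Cohen--Macaulay.
\item A $p$-group $U$ has this property if and only if $U=1+N$ for a nilpotent ring $N\subseteq\End(V)$ such that the module $M(N)$ defined in \eqref{eqM}, of rank $\log_p|U|$, is free.
\item Let $K=\F_q$ and let $N$ be a nilpotent $\F_q$-subalgebra of $\End(V)$. (For $q=p$ this covers every $N$ in (b).) Then $1+N$ has this property if and only if there are bases $(v_i)$ of $V$ and $(\lambda_j)$ of $V^*$ such that $N$ is spanned by the $v_i\otimes\lambda_j$, with $(i,j)$ running through the edges of a chordal bipartite graph. The invariant ring then has $2n+\dim N$ explicit generators, subject to $\dim N$ relations.
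\end{enumerate}}

In particular, we obtain a full list for the subgroups of $\GL_n(\F_p)$. For a ring $N$ as in (b) that is not an algebra over the ground field, our answer is the freeness criterion, and we do not give a list.

The group $U_n$ belongs to the graph of a staircase, and Ren's groups belong to stars. New examples include the unipotent radicals of all parabolic subgroups of $\GL_n(\F_q)$. On the negative side, (a) excludes every group for which $V$ has a composition factor of dimension at least $2$, such as $\SL_n(\F_q)$ for $n\ge2$ and all parabolic subgroups properly containing $B_n$. The case of characteristic $0$ falls within the work of Gordeev \cite{Go} and Nakajima \cite{Na84}, which we do not use. For two vectors and certain abelian $p$-groups, Chuai \cite{Chu} observed that the invariant ring is a complete intersection as soon as it is Cohen--Macaulay.

The first section derives degree bounds from the complete intersection property. The second proves (b), by showing that the invariant ring becomes a Hopf algebra after a flat base change. The third leads to the main result (a), which is Theorem~\ref{main}. The last section proves (c) and gives the presentations and Hilbert series.

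\section{Preliminaries}

We write $P=K[V]=\operatorname{Sym}(V^*)$, $P'=K[V^*]=\operatorname{Sym}(V)$ and
\[
S=P\otimes P'=K[x_1,\dots,x_n,y_1,\dots,y_n],
\]
where the $y_i$ form a basis of $V$ and the $x_i$ the dual basis. The ring $S$ is bigraded by the $x$-degree and the $y$-degree. The properties considered in the first three sections are unaffected by field extensions, so in these sections $K$ is algebraically closed.

We identify $\End(V)$ with $V\otimes V^*$. A \emph{reflection} $1+v\otimes\lambda\neq1$ has \emph{centre} $Kv$ and \emph{mirror} $\ker\lambda$. It is a \emph{transvection} if $\lambda(v)=0$, and a \emph{homology} otherwise. We call $G\cap(1+Kv\otimes\lambda)$ a \emph{root subgroup}. The following facts are known.

\begin{itemize}
\item[(F1)] For subspaces $A\subseteq V$ and $B\subseteq V^*$, the group $G_{A,B}:=G\cap(1+A\otimes B)$ is the pointwise stabilizer of $B^\perp\oplus A^\perp$. So if $S^G$ is Cohen--Macaulay or a complete intersection, then so is $S^{G_{A,B}}$ \cite{Ke02}.
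\item[(F2)] A $p$-group with Cohen--Macaulay invariants is generated by elements fixing a subspace of codimension at most $2$ \cite{Ke99}. So if $U\le \GL(V)$ is a $p$-group and $S^U$ is Cohen--Macaulay, then $U$ is generated by transvections.
\item[(F3)] If $P^G$ is a polynomial ring with degrees $d_i$, then $G$ is generated by reflections and $\prod d_i=|G|$. Conversely, invariants forming a homogeneous system of parameters with degree product $|G|$ generate $P^G$ (see \cite{DK}). If $P^G$ is polynomial and the pointwise stabilizer $G_H$ of each mirror $H$ is a root subgroup, then the Jacobian has degree $\sum(d_i-1)=\sum_H(|G_H|-1)$.
\item[(F4)] With $L'=\Quot(P')$, Galois descent gives $S^G\otimes_{P'^G}L'=P\otimes L'$.
\end{itemize}

\begin{lemma}\label{lTrans}
Let $E$ be the set of all $a$ such that $1+a$ is a transvection in $G$. Suppose that $\tr(ab)=0$ for all $a,b\in E$, as is the case if $G$ is a $p$-group. Then the additive span $N$ of $E$ is a nilpotent ring, and $1+E$ generates the group $1+N$.
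\end{lemma}

\begin{proof}
If $a,b\in E$ and $ab\ne0$, then $ba=0$, and the commutator of $1+a$ and $1+b$ is the transvection $1+ab$. So $E\cup\{0\}$ is a semigroup of nilpotent matrices. By Levitzki's theorem, $N$ is a nilpotent ring. Each $N^k$ is spanned by $E\cap N^k$, and $(1+N^k)/(1+N^{k+1})\cong N^k/N^{k+1}$. By descending induction, $1+N^k$ lies in the group generated by $1+E$.
\end{proof}

In the rest of this section $S^G$ is assumed to be a complete intersection. By \emph{generators} and \emph{relations} we mean those of a minimal bihomogeneous presentation. A generator is \emph{mixed} if both its degrees are positive.

\begin{prop}\label{pDeg}
The rings $P^G$ and $P'^G$ are polynomial, and $S^G$ is free over each of them. Let $d$ be the largest degree of a generator of $P^G$. Then every relation has $x$-degree at most $d$. For every mixed generator $w$, a monomial $w^m$ with $m\ge2$ occurs in a relation, so $w$ has $x$-degree at most $d/2$.
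\end{prop}

\begin{proof}
The generators and relations of $y$-degree $0$ present $P^G$. So $S^G$ is the quotient of a polynomial ring over $P^G$ by a regular sequence. By the Koszul complex, the part of $S^G$ of any fixed $y$-degree has finite projective dimension over $P^G$. It has depth $n$, since $S^G$ is Cohen--Macaulay, and hence is free by the Auslander--Buchsbaum formula. By (F4), $P$ is flat over $P^G$, which is therefore a polynomial ring. The same applies to $P'$.

As $S^G$ is finite over $P^G\otimes P'^G$, the relations cannot all vanish on the coordinate axis of a mixed generator $w$. So one of them contains a power $w^m$, and $m\ge 2$ by minimality.

By (F4), the complete intersection $S^G/P'^G_+S^G$, graded by $x$-degree, has Hilbert series $(1-s)^{-n}$. If $a_\rho$ and $a_w$ denote the $x$-degrees of the relations and the mixed generators, this means
\[
(1-s)^n\prod_\rho(1-s^{a_\rho})=\prod_i(1-s^{d_i})\prod_w(1-s^{a_w}).
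\]
The largest $a_\rho$ exceeds all $a_w$, so it divides some $d_i$.
\end{proof}

The generators $\xi_1,\dots,\xi_n$ of $y$-degree $1$ form a $P^G$-basis of the module $(P\otimes V)^G$ of invariant vector fields. This module contains $u_0=\sum x_iy_i$. For a mirror $H$, let $o_H$ be the largest order of a root subgroup with mirror $H$, and put $o=\min_H o_H$.

\begin{lemma}\label{lFields}
\begin{enumerate}
\item The sum of the $x$-degrees of the $\xi_i$ is the number of mirrors.
\item Every $w\in S^G$ of $y$-degree $b$ is uniquely a form in the $\xi_i$ over $\Quot(P^G)$. Its coefficients have poles only along mirrors $H$ with $o_H\le b$, of order at most $b$.
\item There are no generators of $y$-degree $b$ with $1<b<o$. If $\xi_i$ has $x$-degree $e>0$, then some relation contains $\xi_i^m$ with $o\le m\le d/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a general point of an irreducible hypersurface $H\subset V$. Since $V/G_x\to V/G$ is \'etale at $x$, the $\xi_i$ span the same module near $x$ as the $G_x$-invariant fields. If $H$ is not a mirror, these are all fields. Let $H=\{x_n=0\}$ be a mirror. The $G_H$-invariant fields are tangent to $H$, and they include the basis $y_1,\dots,y_{n-1},u_0$ of the module of tangent fields. So $\det(\xi_1,\dots,\xi_n)$ has simple zeros along the mirrors and no others. This proves (a).

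For (b), put $C=P[y_1,\dots,y_{n-1},u_0]=P[y_1,\dots,y_{n-1},x_ny_n]$. Clearly $x_n^bw\in C$. It remains to show that $w\in C$ if $b<o_H$. Choose a root subgroup of order $o_H$ with mirror $H$. If it consists of homologies, let $y_n$ span their centre. Then the invariant monomials of $y$-degree less than $o_H$ lie in $C$. Otherwise let $y_1$ span the centre, and write $x_n^jw=\sum_{k\le b}w_ku_0^k$ with $w_k\in P[y_1,\dots,y_{n-1}]$ and $j\ge0$ minimal. The $w_k$ are invariants of the root subgroup, so modulo $x_n$ they involve $x_1$ only through $x_1^{o_H}$. Hence the nonzero terms $w_ku_0^k$ modulo $x_n$ have distinct degrees in $x_1$. They cannot cancel, so $j=0$.

By (b), $S^G$ agrees with the polynomial ring $P^G[\xi_1,\dots,\xi_n]$ in $y$-degrees less than $o$. Now (c) follows from Proposition~\ref{pDeg}.
\end{proof}

\section{The invariant ring of a $p$-group}

In this section $p>0$ and $U\le\GL(V)$ is a $p$-group. We put $R=P^U\otimes P'^U$.

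\paragraph{Some modules.}
Let $N\subseteq\End(V)$ be a nilpotent $\F_q$-subalgebra of finite dimension $m$. Let $I\subseteq\Hom_{\F_q}(N,P)$ be the $P$-module, and $I'\subseteq\Hom_{\F_q}(N,P')$ the $P'$-module, generated by the functions
\[
a\mapsto(\lambda\circ a)^{q^k}\quad(\lambda\in V^*,\ k\ge0)
\qquad\text{and}\qquad
a\mapsto(av)^{q^k}\quad(v\in V,\ k\ge0),
\]
respectively. We set
\begin{equation}\label{eqM}
M=SI\cap SI'\subseteq\Hom_{\F_q}(N,S),
\end{equation}
and write $M(N)$ for this module when $q=p$. All three modules are graded and closed under $q$th powers.

A monomial is \emph{reduced} if its exponents are less than $q$. Since $I$ separates the points of $N$, it generates the $\Quot(P)$-algebra of all functions on $N$. The reduced monomials in a basis of $I\otimes\Quot(P)$ span this algebra, so $I$ has rank $m$. The same holds for $I'$ and $M$.

\begin{lemma}\label{lMono}
Let $O\supseteq\F_q$ be a domain, and let $\eta_1,\dots,\eta_m$ be a basis of a submodule of $\Hom_{\F_q}(N,O)$ that is closed under $q$th powers. Then the reduced monomials in the $\eta_i$ form a basis of the algebra $O[\eta_1,\dots,\eta_m]\subseteq\Map(N,O)$. The sum over $N$ of $\prod\eta_i^{q-1}$ is $\pm\det(\eta)^{q-1}$, and that of any other reduced monomial is $0$.
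\end{lemma}

\begin{proof}
The reduced monomials span the algebra, which has rank $q^m$. Let $z_1,\dots,z_m$ be coordinates on $N$. The sum over $N$ of a form of degree at most $m(q-1)$ is $(-1)^m$ times its coefficient of $\prod z_j^{q-1}$. This monomial spans the top degree of $O[z]/(z_1^q,\dots,z_m^q)$, on which a linear substitution acts by $\det^{q-1}$. (For $q=p$ this is an identity of Glynn \cite{Gl}.)
\end{proof}

\paragraph{The trace.}
We recall some facts from \cite{Br}. Let $\Tr_U$ be the sum of the elements of $U$. The $P^U$-linear maps $P\to P^U$ are the maps $\Tr_U(c\,\cdot)$ with $c$ in the inverse different. This is a divisorial ideal, so it has the form $\delta^{-1}P$. The homogeneous polynomial $\delta$ is a semi-invariant of the normalizer of $U$, and so an invariant of $U$. The ideal
\[
\mathfrak t=\delta^{-1}\Tr_U(P)\subseteq P^U
\]
is the sum of the images of these maps. It lies in no prime of height one, and it equals $P^U$ if and only if $P^U$ is a direct summand of $P$.

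Parts (b) and (c) of the next lemma give, for the groups that we need, an implication conjectured by Shank and Wehlau \cite{SW}; see \cite{KM} for earlier cases.

\begin{lemma}\label{lSplit}
Let $U=1+N$.
\begin{enumerate}
\item If $S^U$ is Cohen--Macaulay, then $P^U$ is a direct summand of $P$.
\item If $P^U$ is a direct summand of $P$, then $I$ is free.
\item If $I$ is free, then $P^U$ is a polynomial ring.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose graded Noether normalizations $\Theta_1\subseteq P^U$ and $\Theta_2\subseteq P'^U$. Put $\Theta=\Theta_1\otimes\Theta_2$ and $C=P^U\otimes\Theta_2$. The members of $y$-degree $0$ of a bihomogeneous $\Theta$-basis of $S^U$ form a basis of $C$, so $C$ is a $\Theta$-direct summand of $S^U$. As $U$ is a $p$-group, $C$ is factorial. Hence the reflexive $C$-module $\Hom_\Theta(C,\Theta)$ of rank one has a generator $\varepsilon$. Extend it to a $\Theta$-linear map $\tilde\varepsilon\colon S^U\to\Theta$. The rule $\varepsilon(\rho(w)c)=\tilde\varepsilon(wc)$ for $c\in C$ defines a $C$-linear retraction $\rho\colon S^U\to C$.

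Let $\mathfrak n$ be a general maximal ideal of $\Theta_2$. Then $U$ acts freely on the fibre of $V^*$ over $\mathfrak n$, so $P'/\mathfrak nP'\cong\Map(U,E)$ for a finite $K$-algebra $E$, and
\[
S^U/\mathfrak nS^U=(S/\mathfrak nS)^U\cong P\otimes E
\]
as $P^U$-algebras. Reducing $\rho$ modulo $\mathfrak n$ and restricting it to $P$ gives a retraction $P\to P^U$.

(b) Let $\mathcal A\subseteq\Map(N,P)$ be the $P$-algebra generated by $I$. It is the $P$-span of the functions $a\mapsto f\circ(1+a)$ with $f\in P$. So summation over $N$ maps $\mathcal A$ onto $\Tr_U(P)P=\delta P$. Let $\mathfrak d$ be the ideal of the $m\times m$ minors of the generators of $I$, and $D$ their greatest common divisor. For every discrete valuation ring $O$ between $P$ and $\Quot(P)$, Lemma~\ref{lMono} applied to $OI$ yields $\mathfrak d^{q-1}O=\delta O$. The primes of height one show that $\delta$ is a scalar multiple of $D^{q-1}$. The order of vanishing at the origin then shows that some nonzero minor has the degree of $D$. This minor divides all the others, so the corresponding generators form a basis of $I$ by Cramer's rule.

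(c) The scheme $Z=\Spec\mathcal A\subseteq V\times V$ is the reduced union of the graphs of the elements of $U$. By Lemma~\ref{lMono} it is finite and flat over $V$. The scheme $Z\times_VZ$ is flat over $V$ with reduced generic fibre, so it is reduced. Thus $Z$ is a finite flat equivalence relation, with ring of invariants $P^U$. By Grothendieck's theorem on such relations \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA}, $P$ is flat over $P^U$. So $P^U$ is regular.
\end{proof}

\paragraph{A Hopf algebra.}
For $U=1+N$ and $w\in S^U$, define $\tilde w\in\Map(N,S)$ by
\begin{equation}\label{eqTilde}
\tilde w(a)=w\bigl((1+a)x,\,y\bigr)=w\bigl(x,\,y\circ(1+a)\bigr)\qquad(x\in V,\ y\in V^*).
\end{equation}
Let $\HH$ be the $S$-span of these functions.

\begin{lemma}\label{lH}
Suppose that $I$ and $I'$ are free. Then $S$ is free over $R$, and $\HH\cong S\otimes_RS^U$ is a reflexive $S$-module. Every prime $\pp\subset S$ of height one satisfies $\pp\cap P'=0$ or $\pp\cap P=0$, and accordingly $M_\pp=(SI)_\pp$ or $M_\pp=(SI')_\pp$. The reduced monomials in any basis of $M_\pp$ form a basis of $\HH_\pp$.
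\end{lemma}

\begin{proof}
By Lemma~\ref{lSplit}(c), $R$ is polynomial, so $S$ is free over it. Since $S^U$ is a reflexive $R$-module of rank $|U|$, so is $S\otimes_RS^U$ over $S$. The prime $\pp$ is principal, so it meets $P$ or $P'$ trivially. By the symmetry in \eqref{eqTilde} we may assume $\pp\cap P'=0$. Then $(SI')_\pp=\Hom_{\F_q}(N,S_\pp)$, so $M_\pp=(SI)_\pp$. By (F4), $\HH_\pp$ is spanned by the functions $a\mapsto f\circ(1+a)$ with $f\in P$, so it is the algebra generated by $M_\pp$. Now Lemma~\ref{lMono} gives the basis. In particular $\HH$ has rank $|U|$, so the surjection $S\otimes_RS^U\to\HH$ is injective.
\end{proof}

\begin{theorem}\label{tP}
For a $p$-group $U\le\GL(V)$ the following are equivalent:
\begin{enumerate}
\item $S^U$ is a complete intersection;
\item $S^U$ is Cohen--Macaulay;
\item $U=1+N$ for a nilpotent ring $N$, and $M(N)$ is a free $S$-module.
\end{enumerate}
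If these hold, then $P^U$ and $P'^U$ are polynomial rings.
\end{theorem}

\begin{proof}
We take $q=p$. Clearly (a) implies (b). Assume (c). Then $M\otimes_{P'}L'=I\otimes_KL'$ is free, so $I$ is free, and likewise $I'$. By Lemma~\ref{lH}, the reduced monomials in a basis of $M$ form a basis of $\HH$. By faithful flatness $S^U$ is free over $R$, which gives (b).

Assume (b). By (F2) and Lemmas~\ref{lTrans} and~\ref{lSplit}, we have $U=1+N$, the modules $I$ and $I'$ are free, and $P^U$ and $P'^U$ are polynomial. So $S^U$ is free over $R$, and $\HH$ is free over $S$. The \emph{additive} group of $N$ makes $\Map(N,S)$ a Hopf algebra. For $\pp$ of height one, $\HH_\pp$ is generated by additive functions, so it is a Hopf subalgebra of $\Map(N,S_\pp)$. The free modules $\HH$ and $\HH\otimes_S\HH$ are the intersections of their localizations at these primes. Hence $\HH$ is a Hopf algebra, and so is the finite local $K$-algebra
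\[
\HH/S_+\HH=S^U/R_+S^U.
\]
Every finite local commutative Hopf algebra over a perfect field has the form $K[t_1,\dots,t_r]/(t_1^{p^{e_1}},\dots,t_r^{p^{e_r}})$ \cite[Section 14.4]{Wa}. Since $R_+S^U$ is generated by a regular sequence, (a) follows.

It remains to show that $M$ is free. By Lemma~\ref{lH}, the additive functions in $\HH_\pp$ are those in $M_\pp$. As $M$ is reflexive, it is the module of primitive elements of $\HH$. Thus $M=\Hom_S(J/J^2,S)$, where $J$ is the augmentation ideal of the dual Hopf algebra $\HH^\vee$. This algebra lies in the group algebra of $N$ over $\Quot(S)$, so it is commutative, and all elements of $J$ have $p$th power $0$. By the structure theorem just quoted, its fibre at the origin, of dimension $p^m$, is $K[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$. So $J/J^2$, which has rank $m$, is generated by $m$ elements near the origin. Hence the graded module $M$ is free.
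\end{proof}

\section{The invariant ring of an arbitrary finite group}

\paragraph{Two obstructions.}
By (F1), any two reflections can be studied inside a group $G_{A,B}$ with $\dim A,\dim B\le2$. The next two lemmas deal with these groups.

\begin{lemma}\label{lTwo}
If $n=2$ and $G$ is irreducible, then $S^G$ is not a complete intersection.
\end{lemma}

\begin{proof}
Assume the contrary. Then $P^G$ is polynomial, with degrees $d_1\le d$, and $G$ is generated by reflections. Let $h$ be the number of mirrors. We have $h\ge3$, for otherwise every reflection would preserve every mirror. The $\xi_i$ have $x$-degrees $1$ and $h-1$. By Lemma~\ref{lFields}(c), it suffices to prove
\begin{equation}\label{eqGoal}
d<o(h-1).
\end{equation}

Let $g$ be the order of the image $\bar G$ of $G$ in $\mathrm{PGL}_2(K)$. Let $O_i$ be its orbits on $\mathbb P^1$ of length $h_i<g$; then $2\le h_i\le g/2$. Put $c_i=|\det G_H|$ for $H\in O_i$. The $c_i$th power of the product of the linear forms defining $O_i$ is fixed by all reflections, so it is an invariant, of degree $c_ih_i\le g$. Two such invariants are coprime, whence
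\begin{equation}\label{eqMax}
d\le\max\{c_ih_i,c_jh_j\}\le g\qquad(i\ne j).
\end{equation}
We now use the classical count of fixed points, due to Klein and Dickson. An element of order $p$ of $\bar G$ has one fixed point, any other nontrivial element has two, and the total is $\sum(g-h_i)$.

Suppose $p\nmid g$. Then $\sum(g-h_i)=2g-2$, so there are three orbits and $h_1+h_2+h_3=g+2$. If at least two of them consist of mirrors, then $h\ge g/2+2$ and $d\le g<2(h-1)$. Otherwise all $G_H$ have order $o$. An invariant of degree less than $o$ would be a power of a linear form, so $d_1\ge o$. By (F3), $d\le h(o-1)+2-o<o(h-1)$.

Suppose that the Sylow $p$-subgroups of $\bar G$ have order $Q>1$. Their fixed points form an orbit $O_1$ of mirrors with $o_H=Q$ and $h_1>Q$. The stabilizer in $\bar G$ of such a point has order dividing $Q(Q-1)$. So $c_1\le Q-1$ and $g\le h_1Q(Q-1)$. The count gives
\[
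\sum_{i\ge2}(g-h_i)=g-2-h_1(Q-2),
\]
which lies strictly between $0$ and $g$. Hence there is exactly one more orbit, and $h_2=h_1(Q-2)+2$. If $O_2$ does not consist of mirrors, then \eqref{eqMax} gives $d\le(Q-1)h_1<Q(h_1-1)=o(h-1)$. If it does, then $h-1=(Q-1)h_1+1$ and $o=\min\{Q,c_2\}$. In that case
\[
c_1h_1<h-1,\qquad c_2h_2<c_2(h-1),\qquad c_2h_2\le g<Q(h-1),
\]
and \eqref{eqGoal} follows again.
\end{proof}

\begin{lemma}\label{lThree}
Let $n=3$, and let $G$ consist of matrices of the form
\[
\begin{pmatrix}1&\alpha&\gamma\\0&t&\beta\\0&0&1\end{pmatrix},
\]
not all with $t=1$. If $S^G$ is a complete intersection, then $U=G\cap\SL_3(K)$ is generated by transvections.
\end{lemma}

\begin{proof}
After a unitriangular change of basis, $G=U\rtimes T$ with $T$ diagonal of order $c\ge2$. The entries $\beta$ of the elements of $U$ form a $T$-stable additive group. Its order $h$ is congruent to $1$ modulo $c$. Let $f=\prod_\beta(x_2+\beta x_3)$. Every $T$-eigenvector in $P^U$ with the character of $x_2^i$, $0\le i<c$, is divisible by $x_2^i$ and so by $f^i$. Hence $P^U=P^G[f]$.

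Suppose that $U$ contains an element with $\alpha\ne0=\beta$. Its $T$-conjugates and its commutators with $U$ show that the subgroup $\{\beta=0\}$ of $U$ has order at least $(c+1)h$. So the $G$-invariants of degree at most $ch$ do not involve $x_1$, and therefore lie in $K[f^c,x_3]$. Thus $f^c$ is a minimal generator of the polynomial ring $P^G$. Then $P^U$ is polynomial, and (F3) gives the claim. Using $V^*$, we obtain the same if $U$ contains an element with $\alpha=0\ne\beta$.

We may now assume that all transvections lie in the subgroup $Z=\{\alpha=\beta=0\}$ of $U$, and that $U\ne Z$. We derive a contradiction. Put $z=|Z|$. We have $h=[U:Z]>c$. The mirrors are the $h$ planes $x_2+\beta x_3=0$, with $|G_H|=c$, and, if $z>1$, the plane $x_3=0$, with $G_H=Z$. By (F3), the degrees $1,d_2,d_3$ of $P^G$ satisfy
\begin{equation}\label{eqd}
d_2d_3=chz,\qquad d_2+d_3=h(c-1)+z+1.
\end{equation}
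As $V^G=Ky_1$, the $\xi_i$ have $x$-degrees $0$, $1$, $e$, where $e+1$ is the number of mirrors.

If $z=1$, then $(d_2-1)(d_3-1)=h-1$. So $d\le h<2(h-1)=2e$, contradicting Proposition~\ref{pDeg}.

Let $z>1$, so that $e=h$. Since $h$ and $z$ are powers of $p$, \eqref{eqd} allows us to write $d_2=c/k$ and $d_3=khz$ with an integer $k$. It also gives $(h-1)z\le h(c-1)$, so $z<c$. Reducing \eqref{eqd} modulo $h$ now yields $d_2=z+1$. Then $kz=c-1=k(z+1)-1$, so $k=1$. Hence $c=z+1$, $d=hz$ and $o=z$. By Lemma~\ref{lFields}(c) there is a relation
\[
\Phi(\xi_1,\xi_2,\xi_3)+\sum r_iw_i=0,
\]
where $\Phi$ is a form over $P^G$ containing $\xi_3^z$, the $w_i$ are generators of $y$-degree $z$, and $r_i\in P^G$. By Lemma~\ref{lFields}(b), $x_3^zw_i\in P^G[\xi_1,\xi_2,\xi_3]$. By Proposition~\ref{pDeg}, its $x$-degree is at most $z+hz/2<hz$, so it does not involve $\xi_3^z$. Multiplying the relation by $x_3^z$, we contradict the algebraic independence of the $\xi_i$ over $P$.
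\end{proof}

\paragraph{Adjoining homologies.}

\begin{prop}\label{pT}
Let $G=U\rtimes T$, where $U$ is a $p$-group generated by transvections, and $T$ is diagonalizable and generated by reflections. Then $S^G$ is a complete intersection if and only if $S^U$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
By Lemma~\ref{lTrans}, $U=1+N$ with $N$ spanned by elements of rank one. The group $T$ is the direct product of cyclic groups generated by homologies $s_k=1+(\zeta_k-1)e_k$ of order $c_k$, where the $e_k=v_k\otimes\lambda_k$ are orthogonal idempotents. When $k$ is fixed, we omit it.

\emph{Step 1: semi-invariants.} For $a=v'\otimes\lambda'\in N$, nilpotency gives
\[
0=\tr(a\cdot sas^{-1})=(\zeta-1)(\zeta^{-1}-1)\bigl(\lambda(v')\lambda'(v)\bigr)^2,
\]
so $ea=0$ or $ae=0$. Averaging $a$ over $\langle s\rangle$, we see that $ea,ae\in N$. Thus
\[
eN\subseteq N,\qquad Ne\subseteq N,\qquad eNe=0.
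\]
The $U$-orbits of $\lambda$ and $v$ are $\lambda+\lambda N$ and $v+Nv$. The group $1+eN$ fixes $v$ and is transitive on the first orbit, while $1+Ne$ fixes $\lambda$ and is transitive on the second. Let $f\in P^U$ and $f'\in P'^U$ be the two orbit products. As $\lambda N$ is stable under multiplication by $\zeta$, its order is $1$ modulo $c$, and $f$ has the same $T$-character as $\lambda$. Likewise $f'$ has the inverse character. Say that an $s$-eigenvector in $P$ has \emph{weight} $i\in\{0,\dots,c-1\}$ if it has the eigenvalue of $\lambda^i$. A $U$-invariant of weight $i$ is divisible by $f^i$. Therefore
\begin{equation}\label{eqSemi}
P^U=\bigoplus_{0\le i_k<c_k}P^G\prod_kf_k^{i_k}.
\end{equation}
Suppose that $R=P^U\otimes P'^U$ is polynomial. By \eqref{eqSemi} and its analogue for $P'$, it is freely generated by the $f_k$, the $f'_k$ and some $T$-invariants $g_j\in P\cup P'$. So
\begin{equation}\label{eqRT}
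R^T=K[g_j,F_k,F'_k,W_k]\big/(W_k^{c_k}-F_kF'_k),
\end{equation}
with $F_k=f_k^{c_k}$, $F'_k=f_k'^{\,c_k}$ and $W_k=f_kf'_k$.

\emph{Step 2: sufficiency.} Let $S^U$ be Cohen--Macaulay. By Theorem~\ref{tP}, it is a complete intersection and is free over the polynomial ring $R$. The primes of $S$ that are minimal over $(f,f')$ form the $U$-orbit of $\mathfrak q=(\lambda,v)S$, and $f,f'$ generate $\mathfrak qS_{\mathfrak q}$. The inertia group of $\mathfrak q$ is $U\cap(1+Ke)=1$, so $S$ is \'etale over $S^U$ at $\mathfrak q$. It follows that the unmixed ideal $(f,f')S^U$ equals $\mathfrak q\cap S^U$. Since $s$ acts trivially on $S/\mathfrak q$, we conclude that $T$ acts trivially on $S^U/R_+S^U$. So $S^U$ has a $T$-invariant $R$-basis, and $S^G$ is free over $R^T$ with fibre $S^U/R_+S^U$. Base and fibre are complete intersections, hence so is $S^G$ (see \cite[Section 2.3]{BH}).

\emph{Step 3: if $S^G$ is a complete intersection, then $R$ is polynomial.} We may assume $p>0$. By Proposition~\ref{pDeg} there is a $P^G$-linear retraction $P\to P^G$. Let $\pi$ be the map taking the coefficient of $\prod f_k^{c_k-1}$ in \eqref{eqSemi}. It generates the $P^U$-module $\Hom_{P^G}(P^U,P^G)$. So the retraction equals $\pi\circ\varphi$ with $\varphi\in\Hom_{P^U}(P,P^U)$. Then $\varphi(1)\in\mathfrak t$ and $\pi(\varphi(1))=1$. As $\mathfrak t$ is $T$-stable,
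\begin{equation}\label{eqt}
\prod_kf_k^{c_k-1}\in\mathfrak t.
\end{equation}

We claim that every element of weight $i$ in $\Tr_U(P)$ lies in $f^i\Tr_U(P)$. Write it as $\Tr_U(b)$ with $b$ of weight $i$, and put $U_1=1+eN$. We have $P=P^{U_1}[\lambda]$, and the minimal polynomial of $\lambda$ has as its derivative the product $\delta_1$ of the nonzero elements of $\lambda N$. So $\Tr_{U_1}(P)=\delta_1P^{U_1}$. Now $\Tr_{U_1}(b)/\delta_1$ is a $U_1$-invariant of weight $i$, so it is divisible by $f^i$. Hence $\Tr_{U_1}(b)=f^i\Tr_{U_1}(b')$ for some $b'\in P$, and $\Tr_U(b)=f^i\Tr_U(b')$, as claimed.

Since $\mathfrak t\not\subseteq fP^U$, it contains an $s$-eigenvector $t$ not divisible by $f$, necessarily of weight $0$. Applying the claim to $\delta t$ shows that $\delta$ has weight $0$. Applying it to \eqref{eqt} for each $k$ in turn then gives $1\in\mathfrak t$. By Lemma~\ref{lSplit}, $P^U$ is polynomial. By symmetry, so is $P'^U$.

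\emph{Step 4: necessity.} Let $S^G$ be a complete intersection. Write $S^G=\Lambda/\mathfrak a$, where $\Lambda$ is a polynomial ring in the variables of \eqref{eqRT} and some further mixed variables. The ideal $\mathfrak a$ is zero in $x$-degree $0$ and in $y$-degree $0$. So no element of $\Lambda_+\mathfrak a$ contains a monomial $F_kF'_k$. Consequently the $W_k^{c_k}-F_kF'_k$ extend to a minimal generating set of $\mathfrak a$, which is a regular sequence. Thus $S^G$ has finite projective dimension over $R^T$, and being maximal Cohen--Macaulay, it is free. The group $T$ acts freely on $\Spec R$ outside a set of codimension $2$. Therefore the map $R\otimes_{R^T}S^G\to S^U$ of reflexive $R$-modules is an isomorphism. So $S^U$ is free over $R$.
\end{proof}

\paragraph{Main result.}

\begin{theorem}\label{main}
Let $K$ be any field, of characteristic $p\ge0$, and let $G\le\GL(V)$ be finite. Then $K[V\oplus V^*]^G$ is a complete intersection if and only if $G=U\rtimes T$, where
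\begin{enumerate}
\item $T$ is diagonalizable and generated by reflections, and
\item $U$ is a $p$-group satisfying the equivalent conditions of Theorem~\ref{tP} ($U=1$ if $p=0$).
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from (F2) and Proposition~\ref{pT}. Conversely, let $S^G$ be a complete intersection. By Proposition~\ref{pDeg} and (F3), $G$ is generated by reflections. Given two reflections $1+v\otimes\lambda$ and $1+v'\otimes\lambda'$ in $G$, put $A=\langle v,v'\rangle$ and $B=\langle\lambda,\lambda'\rangle$. If the pairing between $A$ and $B$ has rank $2$, then $V=A\oplus B^\perp$, and $G_{A,B}$ is a subgroup of $\GL(A)$ acting trivially on $B^\perp$. By (F1) and Lemma~\ref{lTwo}, it is reducible on $A$.

Two transvections with $\lambda(v')\lambda'(v)\ne0$ would contradict this. So by Lemma~\ref{lTrans} the transvections of $G$ generate a normal $p$-subgroup $U$.

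We claim that the commutator of two homologies lies in $U$. If they have the same centre or the same mirror, or if the pairing has rank $2$, then the commutator is trivial or a transvection. In the remaining case $\dim A=\dim B=2$ and the pairing has rank $1$. In a suitable basis $A=\langle y_1,y_2\rangle$ and $B=\langle x_2,x_3\rangle$. After splitting off a trivial summand, Lemma~\ref{lThree} applies to $G_{A,B}$ and proves the claim.

Hence $G/U$ is abelian of order prime to $p$. By the Schur--Zassenhaus theorem, $G=U\rtimes T$ and every homology is conjugate under $U$ to an element of $T$. So $T$ satisfies (a), and Proposition~\ref{pT} gives (b).
\end{proof}

\section{Generators and relations over finite fields}

From now on $K=\F_q$. For a finite $\F_q$-subspace $B\subset S$, the polynomial $\phi_B(X)=\prod_{b\in B}(X+b)$ is a monic linear combination of the $X^{q^k}$. We recall Moore's formula: for independent $b_1,\dots,b_r$,
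\begin{equation}\label{eqMoore}
\det\bigl(b_j^{q^{k-1}}\bigr)_{j,k}=\prod_j\phi_{\langle b_1,\dots,b_{j-1}\rangle}(b_j)\ne0.
\end{equation}

\paragraph{Free spaces of matrices.}
The definition of $I=I(N)$ makes sense for any subspace $N\subseteq\Hom(V,W)=W\otimes V^*$. It is generated by the powers $\theta_\mu^{q^k}$ of the functions $\theta_\mu(a)=\mu\circ a$, for $\mu\in W^*$. The following lemma is a version over $\F_q$ of Nakajima's theorem \cite{Na83} on $p$-groups with polynomial invariants over the prime field.

\begin{lemma}\label{lNak}
$I(N)$ is free if and only if $N=\bigoplus_iw_i\otimes B_i$ for a basis $(w_i)$ of $W$ and subspaces $B_i\subseteq V^*$.
\end{lemma}

\begin{proof}
By \eqref{eqMoore} and the existence of $\phi_B$, the module $I(w\otimes B)$ has the basis $w\otimes b\mapsto b^{q^k}$, $0\le k<\dim B$. This proves sufficiency.

Let $I\neq0$ be free. Choose a basis $(\mu_i)$ of $W^*$ adapted to the increasing filtration by the subspaces $\{\mu:\theta_\mu^{q^k}\in P_+I\}$, with dual basis $(w_i)$. Then $I$ has a basis $\theta_{\mu_i}^{q^k}$, $0\le k<m_i$, for certain \emph{exponents} $m_i\ge0$ with sum $\dim N$. Put $m=\max m_i$. In Steps 1 and 2 we show, by induction on $\dim N$, that $N$ contains a space $v\otimes B$ of dimension $m$.

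\emph{Step 1: reduction to equal exponents.} Say $m_i=m$ exactly for $i\le r$, and let $W'=\langle w_1,\dots,w_r\rangle$. Let $L=\Quot(P)$, let $x\in V_L$ be the generic point, and let ${}^{(k)}$ denote the entrywise $q^k$th power. The $L$-linear extension of $\theta_\mu^{q^k}$ to $N_L$ is $\omega\mapsto\mu(\omega x^{(k)})$. In the basis of $N_L$ dual to our basis of $I$, let $\omega_l$ correspond to $\theta_{\mu_l}^{q^{m-1}}$ for $l\le r$. Then the $\omega_l$ span the solutions $\omega\in N_L$ of
\[
\omega x^{(k)}=0\quad(0\le k\le m-2),\qquad\text{and}\qquad\omega_lx^{(m-1)}=w_l.
\]
We claim that each $\omega_l$ has its image in $W'_L$. This is clear if $m=1$. Otherwise, differentiate these equations in a direction $u\in V$. We obtain $(\partial_u\omega_l)x^{(k)}=0$ for $1\le k\le m-1$, so $\partial_u\omega_l$ lies in the span of $\omega_1^{(1)},\dots,\omega_r^{(1)}$. We also obtain $\omega_lu=-(\partial_u\omega_l)x$. So the images of all $\omega_l$ lie in the span of the $r$ vectors $\omega_j^{(1)}x$. This span contains $w_1,\dots,w_r$, so it is $W'_L$, as claimed.

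Let $N'=N\cap\Hom(V,W')$. The elements $\omega_l^{(j)}\in N'_L$, $0\le j<m$, are independent, as one sees by evaluating successively at $x^{(m-1)},x^{(m)},\dots$. So $I(N')$ has rank at least $rm$. It is generated by the $\theta_{\mu_l}^{q^k}$ with $l\le r$ and $k<m$, so it is free on these. We may therefore assume that $N=N'$ and $W=W'$. Factoring out the common kernel of $N$, we may also assume that this kernel is $0$.

\emph{Step 2: counting.} Put $[k]=(q^k-1)/(q-1)$. The determinant $D$ of the basis of $I$ has degree $r[m]$. If a point of $V\otimes\overline\F_q$ lies on no rational hyperplane, its Frobenius twists span the space by \eqref{eqMoore}, so $D$ does not vanish there. Hence $D$ is a product of elements of $V^*$.

For $0\ne u\in V$, let $N_u=\{a\in N:au=0\}\subsetneq N$, and complete $P$ at $u$. As $k\to\infty$, $\theta_\mu^{q^k}$ converges to $a\mapsto\mu(au)$. So $\hat I$ contains the direct summand $\Hom(N/N_u,\hat P)$ of $\Hom(N,\hat P)$, and the quotient is the completion of $I(N_u)$. Since $I(N_u)$ is graded and is invariant under translation by $u$, it follows that $I(N_u)$ is free and that its determinant has degree $\operatorname{ord}_uD$. Its $r$ exponents are at most $m$, and their sum is at least $r(m-1)$. If one of them is $m$, we are done by induction. Otherwise $\operatorname{ord}_uD=r[m-1]$ for all $u\ne0$. Summing over the lines of $V$, with $s=\dim V$, gives
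\[
r[m-1][s]=r[m][s-1].
\]
So $s=m$. Then $N=W\otimes V^*$, and $v\otimes B$ exists.

\emph{Step 3: splitting off $v\otimes B$.} We return to the original $N$, and let $\bar N$ be its image in $\Hom(V,W/Kv)$. Choose $\mu$ with $\mu(v)=1$. Then
\[
I=I(\bar N)\oplus\bigoplus_{k<m}P\theta_\mu^{q^k},
\]
where directness follows by restriction to $v\otimes B$. So $I(\bar N)$ is free and consists of the elements of $I$ vanishing on $v\otimes B$. By comparing ranks, $v\otimes B$ is the kernel of $N\to\bar N$. By induction on $\dim W$, we have $\bar N=\bigoplus\bar w_i\otimes B_i$ for a basis $(w_i)$ of $\ker\mu$.

For $b\in B_i$, let $w_i\otimes b+v\otimes\gamma(b)\in N$ be a lift of $\bar w_i\otimes b$. This defines a linear map $\gamma\colon B_i\to V^*/B$. The function $\phi_B(\theta_\mu)\in I$ vanishes on $v\otimes B$, so it lies in $I(\bar N)$. Hence $b$ divides $\phi_B(\gamma(b))$, that is, $\gamma(b)\in Kb+B$. Since this holds for all $b\in B_i$, the map $\gamma$ is a scalar multiple $\kappa_i$ of the natural map. Thus $N=v\otimes B\oplus\bigoplus(w_i+\kappa_iv)\otimes B_i$.
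\end{proof}

\paragraph{Some invariants.}
Let $N\subseteq\End(V)$ be a nilpotent subalgebra and $U=1+N$. We say that $N$ has \emph{pattern} $\Gamma$ if, for some bases $(v_i)$ of $V$ and $(\lambda_j)$ of $V^*$, not necessarily dual to each other, $N$ is spanned by the $v_i\otimes\lambda_j$ with $(i,j)\in\Gamma$. We view $\Gamma$ as a bipartite graph on the $n$ rows and the $n$ columns.

Let $f_i\in P$ and $f'_j\in P'$ be the $U$-orbit products of the bases dual to $(v_i)$ and $(\lambda_j)$. Their degrees are $q^{r_i}$ and $q^{r'_j}$, where $r_i$ and $r'_j$ count the edges in row $i$ and column $j$. At a common zero $x$ of the $f_i$, choosing a vanishing factor of each $f_i$ gives $a\in N$ with $(1+a)x=0$, so $x=0$. By (F3) and symmetry,
\[
R=\F_q[f_1,\dots,f_n,f'_1,\dots,f'_n].
\]

Now assume that $\Gamma$ is chordal bipartite. By a theorem of Lubiw \cite{Lu}, the rows and the columns of any $0$-$1$ matrix can simultaneously be put in lexicographically decreasing order, and for a chordal bipartite graph such an order satisfies
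\begin{equation}\label{eqGamma}
i'<i,\quad j'<j,\quad (i,j),(i',j),(i,j')\in\Gamma\quad\Longrightarrow\quad(i',j')\in\Gamma.
\end{equation}
We fix such an order. For an edge $e=(i,j)$, put
\[
A_e=\langle v_{i'}:i'<i,\ (i',j)\in\Gamma\rangle,\qquad
B_e=\langle\lambda_{j'}:j'<j,\ (i,j')\in\Gamma\rangle.
\]
These spaces are $U$-stable. Indeed, suppose that $(k,l)\in\Gamma$ and $\lambda_l(v_{i'})\ne0$. Then row $k$ contains row $i'$, since $N$ is an algebra. The inclusion is strict, since $v_{i'}\otimes\lambda_l$ is not nilpotent. So $k<i'$, and $v_{i'}\in A_e$ implies $v_k\in A_e$. The argument for $B_e$ is the same.

Delete from $\Gamma$ the rows and columns that span $A_e$ and $B_e$, and let $C_e$ be the connected component of $e$ in what remains. For $a\in N$, let $a_e$ be the part of $a$ supported on the edges of $C_e$. We write $\equiv$ for congruence modulo $A_e\otimes V^*+V\otimes B_e$, the space of endomorphisms mapping $B_e^\perp$ into $A_e$.

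\begin{lemma}\label{lC}
\begin{enumerate}
\item Every edge $(k,l)$ of $C_e$ satisfies $k\ge i$ and $l\ge j$.
\item There is $t_e\in\End(V)$ with $at_e\equiv a_e\equiv t_ea$ for all $a\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a shortest path $z_1,z_2,\dots$ in $C_e$ from the edge $e=\{z_0,z_1\}$ to a given vertex. By construction $z_2>z_0$. Since $z_k$ and $z_{k+3}$ are not adjacent, \eqref{eqGamma} shows that $z_{k+2}>z_k$ implies $z_{k+3}>z_{k+1}$.

(b) Let $\pi\in\End(V)$ fix the $v_k$ with $k$ a row of $C_e$ and kill the others. Let $\pi'$ be such that $\lambda\mapsto\lambda\circ\pi'$ does the same for the $\lambda_l$ and the columns of $C_e$. Then $\pi a\equiv a_e\equiv a\pi'$. Congruences may be multiplied by elements of $N$ on either side, so
\[
a\pi b\equiv ab\pi'\equiv\pi ab\equiv a\pi'b\qquad(a,b\in N).
\]
Thus $a(\pi-\pi')$ maps the span of $NB_e^\perp$ into $A_e$. If $\varepsilon$ is a projection of $V$ onto this span, then $t_e=\pi'+(\pi-\pi')\varepsilon$ satisfies $at_e\equiv a\pi'$ and $t_ea\equiv\pi a$.
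\end{proof}

The linear map $\Phi_e\colon V\otimes V^*\to S$, $v\otimes\lambda\mapsto\phi_{A_e}(v)\phi_{B_e}(\lambda)$, is constant on congruence classes. We set
\[
w_e=\Phi_e(t_e)\qquad\text{and}\qquad\eta_e(a)=\Phi_e(a_e)\quad(a\in N).
\]
The two substitutions in \eqref{eqTilde} turn $w_e$ into $\Phi_e(t_e(1+a))$ and $\Phi_e((1+a)t_e)$. By Lemma~\ref{lC}(b), both are equal to $w_e+\eta_e(a)$. So
\begin{equation}\label{eqw}
w_e\in S^U,\qquad\tilde w_e=w_e+\eta_e,\qquad\eta_e\in SI\cap SI'=M.
\end{equation}

\paragraph{Some relations.}
By Lemma~\ref{lC}(a), the matrix of the $\eta_e$ on the basis $v_k\otimes\lambda_l$ of $N$ is triangular. Its diagonal entries are $\phi_{A_e}(v_i)\phi_{B_e}(\lambda_j)$. So the triangular system $\eta_e^q=\sum_{e'}c_{e,e'}\eta_{e'}$ has a unique solution in $\Quot(S)$, and we define $c_e$ by
\begin{equation}\tag{$R_e$}
w_e^q-\sum_{e'\in\Gamma}c_{e,e'}w_{e'}-c_e=0.
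\end{equation}

\begin{theorem}\label{tGraph}
Let $N\subseteq\End(V)$ be a nilpotent $\F_q$-subalgebra and $U=1+N$.
\begin{enumerate}
\item $\F_q[V\oplus V^*]^U$ is Cohen--Macaulay, or equivalently a complete intersection, if and only if $N$ has a chordal bipartite pattern $\Gamma$.
\item In this case
\[
\F_q[V\oplus V^*]^U=\F_q[f_1,\dots,f_n,\ f'_1,\dots,f'_n,\ w_e\ (e\in\Gamma)].
\]
The reduced monomials in the $w_e$ form a basis over $R$. All $c_{e,e'}$ and $c_e$ lie in $R$, and the $(R_e)$ generate the ideal of relations.
\end{enumerate}
\end{theorem}

We illustrate the statement before proving it.

\begin{ex}
\emph{Young diagrams.} Take $v_i=y_i$ and $\lambda_j=x_{n+1-j}$, and let $\Gamma$ be a Young diagram inside the staircase $i+j\le n$. This covers the unipotent radicals of all parabolic subgroups. The rows are nested, so $\Gamma$ is chordal bipartite. Here $a\equiv a_e$, so we may take $t_e=1$. For $k\ge0$ put $u_k=\sum_ly_l^{q^k}x_l$ and $u_{-k}=\sum_ly_lx_l^{q^k}$, as in \cite{BK}. Then $w_{(i,j)}$ is an $R$-linear combination of powers of the $u_{i'-j'}$ with $i'\le i$ and $j'\le j$. Hence
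\[
S^U=R[\,u_{i-j}:(i,j)\in\Gamma\,].
\]
The full staircase gives the generators $u_{2-n},\dots,u_{n-2}$ of \cite{BK}, and a single row or column gives those of \cite{Ren}. For the radical of the parabolic subgroup with two blocks of sizes $a$ and $b$, we obtain $u_{1-b},\dots,u_{a-1}$. If $T$ is a reflection group of diagonal matrices, then $S^{U\rtimes T}$ is generated by the same $u_k$ over the ring \eqref{eqRT}.

\emph{A hexagon.} Let $n=6$, and let $N$ be spanned by the $y_i\otimes x_{3+j}$ with $i,j\le3$ and $i\ne j$. Both $P^U$ and $P'^U$ are polynomial rings. But the pattern is a cycle of length $6$, and the proof below shows that $S^U$ is not Cohen--Macaulay.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{tGraph}]
Let $S^U$ be Cohen--Macaulay. By Lemma~\ref{lSplit}, $I$ and $I'$ are free. Lemma~\ref{lNak} and its dual yield bases with $N=\bigoplus v_i\otimes B_i=\bigoplus A_j\otimes\lambda_j$. So $N$ is closed under the projections onto single rows and single columns, and therefore has a pattern $\Gamma$.

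Suppose that $\Gamma$ has an induced cycle of length $2k\ge6$. Let $A$ be spanned by the differences of the $v_i$ on the cycle, and $B$ by those of the $\lambda_j$. Then $N\cap(A\otimes B)$ consists of the matrices supported on the cycle whose row and column sums vanish. These are the multiples of one matrix, with alternating entries $\pm1$, which has rank $k-1\ge2$. So $U_{A,B}$ is nontrivial and contains no transvection. This contradicts (F1) and (F2).

Conversely, let $\Gamma$ be chordal bipartite. By Lemma~\ref{lNak} and \eqref{eqMoore}, $I$ and $I'$ are free, with determinants
\[
D=\prod_{e=(i,j)}\phi_{B_e}(\lambda_j)\in P\qquad\text{and}\qquad D'=\prod_{e=(i,j)}\phi_{A_e}(v_i)\in P'.
\]
The elements $\eta_e\in M$ have determinant $DD'$. By Lemma~\ref{lH}, they form a basis of $M_\pp$ for every prime $\pp$ of height one, and their reduced monomials form a basis of $\HH$. By \eqref{eqw}, so do the reduced monomials in the $\tilde w_e$. By faithful flatness, the reduced monomials in the $w_e$ form an $R$-basis of $S^U$. In particular $S^U$ is Cohen--Macaulay.

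From \eqref{eqw} we also obtain $\tilde w_e^q=c_e+\sum c_{e,e'}\tilde w_{e'}$. This must be the image of the expansion of $w_e^q$ in the $R$-basis, so $c_e,c_{e,e'}\in R$. Finally, the relations $(R_e)$ rewrite every monomial in the $w_e$ as an $R$-linear combination of reduced ones. Hence they generate all relations.
\end{proof}

\begin{cor}
Let $G\le\GL_n(\F_q)$ be such that $1+\F_qa\subseteq G$ for every transvection $1+a\in G$. (This is no restriction if $q$ is prime.) Then $\F_q[V\oplus V^*]^G$ is a complete intersection if and only if $G=(1+N)\rtimes T$, where $N$ is a nilpotent algebra with a chordal bipartite pattern and $T$ is a diagonalizable reflection group.
\end{cor}

\begin{proof}
By (F2) and Lemma~\ref{lTrans}, the hypothesis makes the ring $N$ arising from Theorem~\ref{main} an $\F_q$-algebra. Now apply Theorem~\ref{tGraph}.
\end{proof}

\paragraph{Bigrading.}
The invariant $w_e$ has bidegree $(|B_e|,|A_e|)$. So in the situation of Theorem~\ref{tGraph}(b), the bigraded Hilbert series is
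\[
H\bigl(\F_q[V\oplus V^*]^U,s,t\bigr)=
\prod_{i=1}^n\frac1{\bigl(1-s^{q^{r_i}}\bigr)\bigl(1-t^{q^{r'_i}}\bigr)}\;
\prod_{e\in\Gamma}\frac{1-s^{q|B_e|}t^{q|A_e|}}{1-s^{|B_e|}t^{|A_e|}}.
\]

\end{document}
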